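# A short proof of Shao's sharp restriction estimates for radial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both main theorems of Shao's paper on cylindrically symmetric restriction for the paraboloid: the linear and the bilinear estimates on annuli, together with their sharpness. The upper bounds come from a pointwise comparison with the parabola, Plancherel's theorem and interpolation. No restriction or Strichartz estimate is quoted. Three constructions give all the lower bounds. The proof also replaces the factors $R^\varepsilon$ in the original theorems by the exact logarithms.

## 1. Statement and background

Let $n\ge3$ and $\kappa=(n-2)/2$, and put
$$Ef(t,x)=\int_{\mathbb R^{n-1}}f(\xi)\,e^{i(x\cdot\xi+t|\xi|^2)}\,d\xi .$$
Let $\mathcal L_M$ be the class of radial functions supported in $M\le|\xi|\le2M$, and let $A_R=\{R/2\le|x|\le R\}$. For $R>0$, $0<M\le1/4$ and $1\le p,q\le\infty$, let $\mathsf L$ and $\mathsf B$ be the best constants in
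$$\|Ef\|_{L^q(\mathbb R\times A_R)}\le\mathsf L\,\|f\|_p,\qquad 
\|Ef\,Eg\|_{L^q(\mathbb R\times A_R)}\le\mathsf B\,\|f\|_p\|g\|_p,$$
where $f\in\mathcal L_1$ and $g\in\mathcal L_M$. Constants implicit in $\lesssim$ and $\approx$ depend at most on $n,p,q$.

Set $m=\max(2,p')$. For $q\ge m$, define $\Lambda(\rho)=\rho^{1/q}$ when $0<\rho\le2$. When $\rho>2$, define
$$\Lambda(\rho)=\begin{cases}
\rho^{\frac3{2q}-\frac1{2p'}} & \text{(i) if } p<q<3p',\\
\rho^{\frac2q-\frac12}(\log\rho)^{\frac12-\frac1q} & \text{(ii) if } q\le\min(p,4),\\
1 & \text{(iii) if } q>4\text{ and }q\ge3p'.
\end{cases}$$
These three cases partition the range $q\ge m$. Finally, put
$$W=R^{(n-2)/q}(1+R)^{-\kappa},\qquad \tau=\max(M^{-2},R/M).$$

**Theorem.** *If $q\ge m$, then*
$$\mathsf L\approx W\Lambda(R).$$
*If $q\ge m/2$, then*
$$\mathsf B\approx W(1+MR)^{-\kappa}M^{(n-1)/p'}\times
\begin{cases}\Lambda(\min(R,1/M)),& q\ge m,\\ (R\tau)^{1/q}(M\tau)^{-2/m},& m/2\le q\le m.\end{cases}$$

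This contains Theorems 2.1 and 2.5 of Shao [S]. The ranges $q\ge m$ and $q\ge m/2$ are the full regions of those theorems. On the lines listed there, the factors in the formula for $\mathsf B$ have the following sizes.

| | $R\le1$ | $2\le R\le1/M$ | $R\ge1/M$ |
|---|---|---|---|
| $W(1+MR)^{-\kappa}$ | $R^{\frac{n-2}q}$ | $R^{(n-2)(\frac1q-\frac12)}$ | $R^{-\frac{n-2}{q'}}M^{-\frac{n-2}2}$ |
| $q=1,\ p\ge2$ | $R/M$ | $R/M$ | $R/M$ |
| $q=2,\ p\ge2$ | $R^{1/2}$ | $R^{1/2}$ | $M^{-1/2}$ |
| $q=4,\ p\ge4$ | $R^{1/4}$ | $(\log R)^{1/4}$ | $(\log\frac1M)^{1/4}$ |
| $q=3p'>4$, or $q=\infty$ | $R^{1/q}$ | $1$ | $1$ |

Shao's bilinear bounds are the product of the first row, the relevant later row and $M^{(n-1)/p'}$, with $R^\varepsilon$ in place of the logarithms. His linear bounds are read in the same way from the first two columns, with $M$ omitted.

### Previous proofs

Shao splits the Bessel kernel into main and error terms, and treats each range of $R$ separately. On $q=3p'$ he uses the Hausdorff–Young and Hardy–Littlewood–Sobolev inequalities, as in the planar restriction theorem of Fefferman–Stein and Zygmund [F, Z]. On $q=4$ he uses a Whitney decomposition and a quasi-orthogonality lemma. Sharpness occupies sixteen numbered examples.

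Guo and Wang [GW] simplified the linear case $p=2$ using the one-dimensional Strichartz estimate, and obtained a global endpoint. Miao, Zhang and Zheng [MZZ] extended the linear estimates to data with angular regularity, with an $R^\varepsilon$ loss on $q=3p'$. Kinoshita, Lee, Oliveira e Silva and Shiraki [KLOS, Appendix A] gave a short proof of the related global linear estimate on the sphere, quoting the planar restriction theorem. These arguments all estimate a Bessel remainder separately. I know of no proof of the two full theorems other than Shao's.

### What is new

1. One pointwise inequality (Lemma 1), valid at every radius, replaces all the linear and bilinear error-term estimates.
2. One splitting argument (Lemma 2), based on Plancherel's theorem, serves for both $q=3p'$ and $q=4$. It replaces Hausdorff–Young, Hardy–Littlewood–Sobolev, the Whitney decomposition and quasi-orthogonality.
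3. After normalization, the linear and bilinear problems for $q\ge m$ are the same problem in one parameter $\rho$, and are solved together.
4. Three constructions prove sharpness, with no stationary phase. Together with a short optional supplement (Section 6), they give the exact order of both norms at every exponent in the two regions.

Besides Plancherel's theorem and Hölder's inequality, we quote only two general tools.

* **Riesz–Thorin** [BL, Theorems 1.1.1 and 4.4.1]. The logarithm of the norm of a linear map $L^p\to L^q$, or of a bilinear map $L^p\times L^p\to L^q$, is a convex function of $(1/p,1/q)$.
* **Khintchine's inequality.** For independent random signs, $\mathbb E|\sum\pm z_j|\gtrsim(\sum|z_j|^2)^{1/2}$.

## 2. Reduction to the parabola

The Fourier transform of surface measure on the unit sphere of $\mathbb R^{n-1}$ has radial profile
$$\phi(r)=c_n\int_{-1}^1e^{iru}(1-u^2)^{\kappa-1}du .$$
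It is real-valued and analytic, and $\phi(0)>0$. From now on $F$ and $G$ are functions on $[1,2]$, extended by zero. For $r\ge0$ define
$$K(r,s)=(1+r)^\kappa\phi(rs),\qquad UF(t,r)=\int_1^2F(s)K(r,s)e^{its^2}ds,$$
and let $U_MG(t,r)=UG(M^2t,Mr)$.

If $g\in\mathcal L_M$ and $G(s)=s^{n-2}g(Mse_1)$, polar coordinates give
$$Eg(t,x)=M^{n-1}(1+M|x|)^{-\kappa}\,U_MG(t,|x|),\qquad\|g\|_p\approx M^{(n-1)/p}\|G\|_p .$$
The same formulas with $M=1$ apply to $f$.

Let $S=\mathbb R\times[R/2,R]$, with measure $dt\,dr$. We treat two cases at once:

* the *linear case*, with the operator $F\mapsto UF$ and $\rho=R$;
* the *bilinear case*, with the operator $(F,G)\mapsto UF\cdot U_MG$ and $\rho=\min(R,1/M)$.

In either case, let $N(p,q)$ be the norm of the operator with inputs in $L^p[1,2]$ and output in $L^q(S)$. By the formulas above, the theorem says exactly that
$$N(p,q)\approx\Lambda(\rho)\qquad(q\ge m,\text{ both cases}),\tag{1}$$
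$$N(p,q)\approx(R\tau)^{1/q}(M\tau)^{-2/m}\qquad(m/2\le q\le m,\text{ bilinear case}).\tag{2}$$

**The kernel.** In the integral defining $\phi$, move the path to the half-lines $u=\pm1+iv/r$, $v>0$. This gives Hankel's classical formula
$$\phi(r)=r^{-\kappa}\operatorname{Re}\big(e^{ir}h(1/r)\big),\qquad 
h(z)=-2ic_n\int_0^\infty e^{-v}v^{\kappa-1}(zv-2i)^{\kappa-1}dv .$$
The function $h$ is smooth on $[0,\infty)$, since $|zv-2i|\ge2$, and $h(0)\ne0$. Thus
$$K(r,s)=\Big(\frac{1+1/r}{s}\Big)^{\kappa}\operatorname{Re}\Big(e^{irs}h\big(\tfrac1{rs}\big)\Big).\tag{3}$$
Use (3) for $r\ge1$, and the smoothness of $K$ for $r\le1$. For $s\in[1,2]$ we get
$$|K|+|\partial_rK|\lesssim1,\qquad|\partial_sK|\lesssim1+r,\tag{4}$$
$$K(r,s)=s^{-\kappa}\operatorname{Re}\big(h(0)e^{irs}\big)+O(1/r)\qquad(r\ge1).\tag{5}$$
Moreover,
$$\int_1^2|K(r,s)|\,ds\gtrsim1\qquad(r\ge0).\tag{6}$$
Indeed, this integral is continuous in $r$, is positive by analyticity, and has a positive limit as $r\to\infty$ by (5).

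Let
$$TF(t,y)=\int F(s)e^{i(ys+ts^2)}ds$$
be the extension operator of the parabola.

**Lemma 1.** *For all $t\in\mathbb R$ and $r\ge0$,*
$$|UF(t,r)|\lesssim\sum_\pm\sum_{j\in\mathbb Z}\frac{|TF(t,j\pm r)|}{1+j^2}.$$

*Proof.* We can write $K(r,s)=\sum_\pm e^{\pm irs}b_\pm(r,s)$ with $b_\pm(r,\cdot)$ bounded in $C^2[\frac12,3]$, uniformly in $r$. For $r\ge1$ this is (3). For $r<1$ take $b_+=e^{-irs}K$ and $b_-=0$.

Now separate variables in the standard way. Multiply $b_\pm(r,\cdot)$ by a fixed smooth cutoff supported in $(\frac12,3)$ and equal to $1$ on $[1,2]$, and expand in a Fourier series on $[0,2\pi]$. For $s\in[1,2]$ this gives
$$b_\pm(r,s)=\sum_jc_j^\pm(r)e^{ijs},\qquad|c_j^\pm(r)|\lesssim(1+j^2)^{-1}.$$
Insert this in the definition of $UF$. ∎

## 3. The estimate for the parabola

For $H\in L^1(\mathbb R^2)$ put
$$\widetilde H(t,y)=\iint H(s,\sigma)e^{i(y(s+\sigma)+t(s^2+\sigma^2))}ds\,d\sigma .$$
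The map $(s,\sigma)\mapsto(s+\sigma,s^2+\sigma^2)$ is injective on each side of the diagonal, with Jacobian $2|s-\sigma|$. So Plancherel's theorem gives
$$\int_{\mathbb R^2}|\widetilde H|^2\lesssim\iint\frac{|H(s,\sigma)|^2}{|s-\sigma|}\,ds\,d\sigma .\tag{7}$$

This change of variables is classical [F, Z], and the next inequality is Zygmund's, with its constant tracked. We prove it by cutting out the diagonal at a distance that depends on the size of $F$. The proof borrows from Marcinkiewicz's interpolation argument and from Hedberg's treatment of Riesz potentials [H].

**Lemma 2.** *Let $0<a\le\frac14$, $q=4+2a$ and $3p'=q$. Then, with an absolute constant $C$,*
$$\int_{\mathbb R^2}|TF|^q\le\frac Ca\|F\|_p^q .$$

*Proof.* Note that $3\le p<4$ and $p=4+2a-2pa$. All constants in this proof are absolute. Assume $\|F\|_p=1$ and write $u=TF$. By symmetry in $s$ and $\sigma$, we have $u^2=\widetilde H$, where $|H(s,\sigma)|\le2|F(s)F(\sigma)|$ and $H$ vanishes outside
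$$D=\{(s,\sigma):0<|F(\sigma)|\le|F(s)|\}.$$

Fix $\lambda>0$. The part of $H$ where $|s-\sigma|\le\lambda|F(s)|^{p-2}$ has $L^1$ norm at most
$$\int2|F(s)|^2\cdot2\lambda|F(s)|^{p-2}ds=4\lambda .$$
So wherever $|u|^2>8\lambda$, the rest of $H$ contributes at least $|u|^2/2$ in modulus. By (7),
$$\int_{\{|u|^2>8\lambda\}}|u|^4\lesssim\iint_{D\cap\{|s-\sigma|\,|F(s)|^{2-p}>\lambda\}}\frac{|F(s)|^2|F(\sigma)|^2}{|s-\sigma|}\,d\sigma\,ds .$$
Integrating against $a\lambda^{a-1}d\lambda$ over $(0,\infty)$ gives
$$\int|u|^q\lesssim\iint_D|F(s)|^{2+2a-pa}\,|F(\sigma)|^2|s-\sigma|^{a-1}\,d\sigma\,ds.\tag{8}$$

Fix $s$, and put $A=|F(s)|$ and $\delta=A^{-p}$. Use $|F(\sigma)|\le A$ when $|s-\sigma|\le\delta$, and Hölder's inequality otherwise:
$$\begin{aligned}
\int_{\{|F(\sigma)|\le A\}}|F(\sigma)|^2|s-\sigma|^{a-1}d\sigma
&\le\frac{2A^2\delta^a}a+\Big(\int_{|z|>\delta}|z|^{-\frac{(1-a)p}{p-2}}dz\Big)^{1-\frac2p}\\
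&\lesssim\frac{A^2\delta^a}a+\delta^{a-2/p}\lesssim\frac{A^{2-pa}}a .
\end{aligned}$$
The constant is uniform because $(1-a)p/(p-2)\ge3/2$. Hence the right side of (8) is at most a constant times
$$a^{-1}\int|F|^{4+2a-2pa}=a^{-1}\int|F|^p=a^{-1}.\qquad∎$$

## 4. Upper bounds

### Four basic estimates

Since $K$ is bounded, $|UF|\lesssim\|F\|_1$ and $|U_MG|\lesssim\|G\|_1$. Thus
$$N(1,\infty)\lesssim1.\tag{9}$$
The bound on $U_MG$ also shows that the bilinear norm is always at most a constant times the linear norm. So Lemmas 1 and 2 and the triangle inequality give, in both cases,
$$N(p,q)^q\le C_n/a\qquad(q=3p'=4+2a,\ \ 0<a\le\tfrac14).\tag{10}$$

For fixed $r$, the substitution $s^2\mapsto s$ and Plancherel's theorem in $t$ give
$$\|UF(\cdot,r)\|_2\lesssim\|F\|_2,\qquad\|U_MG(\cdot,r)\|_2\lesssim M^{-1}\|G\|_2 .$$
Hence $N(2,2)\lesssim R^{1/2}$ in both cases. By Cauchy–Schwarz we also get
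$$N(2,1)\lesssim R/M\qquad\text{(bilinear case)}.\tag{11}$$

In the bilinear case, apply Lemma 1 to both factors. Each resulting product $TF(t,j\pm r)\,TG(M^2t,k\pm'Mr)$ equals $\widetilde H(t,r)$ for a function $H$ with
$$|H(s,\sigma)|=M^{-1}|F(\pm s)\,G(\pm'\sigma/M)| .$$
On its support, $|s-\sigma|\ge1-2M\ge\frac12$. By (7), the product has $L^2$ norm $\lesssim M^{-1/2}\|F\|_2\|G\|_2$. Summing gives $N(2,2)\lesssim M^{-1/2}$. Therefore, in both cases,
$$N(2,2)\lesssim\rho^{1/2}.\tag{12}$$

### All other exponents

By Hölder's inequality on $[1,2]$, the norm $N(p,q)$ does not increase with $p$.

If $\rho\le2$, interpolating (9) and (12) gives $N(p,q)\le N(q',q)\lesssim\rho^{1/q}$ for $q\ge m$, as required. Now let $\rho>2$.

*Region (iii).* Interpolating (9) and (10) gives $N(p,3p')\lesssim1$ for every $1\le p<4$. Then increase $p$.

*Region (i).* In the $(1/p,1/q)$ plane, each point of this region lies on a segment from $(\frac12,\frac12)$ to a point with $q=3p'$ and $1\le p<4$. The affine function $\frac3{2q}-\frac1{2p'}$ equals $\frac12$ at the first end and $0$ at the second. Interpolate (12) with the bound just proved.

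*Region (ii).* Let $w$ be the output of the operator on inputs of $L^4$ norm one. Distinguishing the cases $|w|^2\le1/\rho$ and $|w|^2>1/\rho$, we see that
$$|w|^4\le\rho^{-1}|w|^2+\rho^a|w|^{4+2a}.$$
By (12) and (10), $\int_S|w|^4\lesssim1+\rho^a/a$. Taking $a=1/(4+\log\rho)$ gives
$$N(4,4)\lesssim(\log\rho)^{1/4}.$$
Interpolation with (12) gives $N(q,q)\lesssim\rho^{2/q-1/2}(\log\rho)^{1/2-1/q}$ for $2\le q\le4$. Then increase $p$.

This proves the upper bound in (1).

For (2), first let $p\le2$, so that $m=p'$. In the $(1/p,1/q)$ plane, the range is the triangle whose vertices correspond to $(p,q)=(1,\infty),(2,1),(2,2)$. The logarithm of $(R\tau)^{1/q}(M\tau)^{-2/p'}$ is affine there. At the vertices this quantity equals $1$, $R/M$ and $\rho^{1/2}$, respectively. So the bound follows by interpolating (9), (11) and (12). For $p>2$, use $N(p,q)\le N(2,q)$.

All the upper bounds are now proved.

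## 5. Lower bounds

### A. Focusing

For $r_0\ge0$ let $F^{r_0}(s)=\operatorname{sgn}K(r_0,s)$. By (6), $UF^{r_0}(0,r_0)\gtrsim1$. By (4), the gradient of $UF^{r_0}$ is uniformly bounded. So there is a constant $c=c(n)\in(0,\frac12]$ such that
$$|UF^{r_0}(t,r)|\gtrsim1\qquad(|t|\le c,\ \ |r-r_0|\le c,\ \ r\ge0).$$

Let
$$Q=[0,c(1+\rho)]\times[R-c\rho,R]\subset S .$$
In the bilinear case, $M\rho\le1$ and $M^2(1+\rho)\le1$. Hence $G=F^{MR}$ satisfies $|U_MG|\gtrsim1$ on $Q$. Therefore, in both cases,
$$N(p,q)\gtrsim\|UF\|_{L^q(Q)}/\|F\|_p\qquad\text{for every }F\ne0.\tag{13}$$

Taking $F=F^R$ gives $N(p,q)\gtrsim\min(1,\rho)^{1/q}$. This proves the lower bound in (1) in region (iii). It also proves it in every region when $\rho$ is at most a fixed constant.

### B. Travelling wave packets

We may now assume that $\rho$ is large. We use Knapp's wave packets. Choose $\delta=2^{-k}$ so that $\ell=\delta^{-2}/2$ satisfies $c\rho/32<\ell\le c\rho/8$. In particular, $\ell\le R/16$.

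For each $\theta\in\{0,\delta,\dots,1-\delta\}$ fix any $\beta_\theta\in[0,1]$, and set
$$I_\theta=[1+\theta,1+\theta+\delta],\qquad r_\theta=R-3\ell+2\ell\beta_\theta,\qquad F_\theta(s)=s^\kappa e^{-ir_\theta s}1_{I_\theta}(s),$$
$$P_\theta=\{(t,r):0\le t\le\ell,\ \ |r-r_\theta+2(1+\theta)t|\le\ell\delta\}.$$
On $P_\theta$ we have $R-8\ell\le r\le R$, so $P_\theta\subset Q$. Also $|P_\theta|\approx\delta^{-3}$. By (5), on $P_\theta$,
$$UF_\theta=\frac{h(0)}2\int_{I_\theta}e^{i((r-r_\theta)s+ts^2)}ds+\frac{\overline{h(0)}}2\int_{I_\theta}e^{i(-(r+r_\theta)s+ts^2)}ds+O(1/R).$$

The first phase differs from its value at $s=1+\theta$ by at most $2\ell\delta^2=1$. So the first integral has modulus at least $\delta\cos1$. The second phase has a monotone derivative of modulus at least $2R-15\ell\ge R$. So the second integral is $O(1/R)$, by one integration by parts. Since $1/R\lesssim\delta^2$ and $\delta$ is small,
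$$|UF_\theta|\gtrsim\delta\quad\text{on }P_\theta .$$

A single $F_\theta$ in (13) now gives
$$N(p,q)\gtrsim\delta^{1-3/q-1/p}\approx\rho^{\frac3{2q}-\frac1{2p'}}.$$
This settles region (i).

Next let $F=\sum_\theta\pm F_\theta$ and $X=\bigcup_\theta P_\theta$. Then $\|F\|_p\approx1$. The average of $\int_X|UF|^2$ over all choices of signs is
$$\sum_\theta\int_X|UF_\theta|^2\gtrsim\delta^{-1}\delta^2\delta^{-3}\approx\rho .$$
Choose signs attaining at least the average. Since $q\ge2$, Hölder's inequality and (13) give
$$N(p,q)\gtrsim\rho^{1/2}|X|^{1/q-1/2}.\tag{14}$$
The trivial bound $|X|\le|Q|\lesssim\rho^2$ yields the sharp power $\rho^{2/q-1/2}$ in region (ii). The logarithm is supplied in Section 6.

### C. Standing waves

Here we prove the lower bound in (2). Let $\nu\ge1$, and split $[1,2]$ into $\lceil C\nu\rceil$ equal intervals $I$. For $0\le t,r\le\nu$, the function $s\mapsto K(r,s)e^{its^2}$ has derivative $O(\nu)$, by (4). Hence
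$$|U1_I(t,r)|\ge\int_I|K(r,s)|\,ds-O(\nu|I|^2).$$
If $C=C(n)$ is large, summing and using (6) gives $\sum_I|U1_I(t,r)|\gtrsim1$.

Apply this with $\nu=\tau\ge\max(1,R)$ to obtain intervals $I$. Apply it again with $\nu=M^2\tau=\max(1,MR)$ to obtain intervals $J$. There are $Z\approx(M\tau)^2$ pairs $(I,J)$, and $|I||J|=1/Z$. The products $w_{IJ}=U1_I\cdot U_M1_J$ satisfy
$$\sum_{I,J}|w_{IJ}|\gtrsim1\quad\text{on }\Omega=[0,\tau]\times[R/2,R].$$

By the triangle inequality, some pair has $\|w_{IJ}\|_{L^q(\Omega)}\gtrsim|\Omega|^{1/q}/Z$. Thus
$$N(p,q)\gtrsim|\Omega|^{1/q}Z^{-1/p'}.$$

Alternatively, take $F=\sum\pm1_I$ and $G=\sum\pm1_J$ with independent random signs, as in [S]. On $\Omega$, the Khintchine and Cauchy–Schwarz inequalities give
$$\mathbb E|UF\cdot U_MG|=\mathbb E|UF|\;\mathbb E|U_MG|\gtrsim\Big(\sum_{I,J}|w_{IJ}|^2\Big)^{1/2}\gtrsim Z^{-1/2}.$$
Take $L^q(\Omega)$ norms. Since $\|F\|_p=\|G\|_p=1$, we get
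$$N(p,q)\gtrsim|\Omega|^{1/q}Z^{-1/2}.$$

The larger of these two bounds is $|\Omega|^{1/q}Z^{-1/m}\approx(R\tau)^{1/q}(M\tau)^{-2/m}$. This proves (2).

Both of Shao's theorems, including their sharpness statements, are now proved.

## 6. Supplement: the logarithm is necessary

It remains to choose the $\beta_\theta$ so that $|X|\lesssim\rho^2/\log\rho$. We use Keich's form of the Besicovitch construction [K]. The use of such sets against endpoint restriction estimates is due to Beckner, Carbery, Semmes and Soria [BCSS]; see [A] for recent quantitative results.

Write $\theta=\sum_{i=1}^ke_i2^{-i}$ with $e_i\in\{0,1\}$, and take $\beta_\theta=\sum_ie_i2^{-i}\,i/k$. In the coordinates
$$x=t/\ell,\qquad y=(R-3\ell-2t-r)/(2\ell),$$
we have $dt\,dr=2\ell^2dx\,dy$, and $P_\theta$ becomes
$$0\le x\le1,\qquad\Big|y-\sum_{i=1}^ke_i2^{-i}(x-i/k)\Big|\le\delta/2 .$$

Suppose $(j-1)/k\le x\le j/k$, where $1\le j\le k$. The terms with $i>j$ have total modulus at most
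$$\sum_{i>j}2^{-i}\,\frac{i-j+1}k\le\frac{3\cdot2^{-j}}k .$$
The sum of the other terms takes at most $2^j$ values as $\theta$ varies. So the slice of $X$ above $x$ has length at most $6/k+2^{j-k}$. Integrating in $x$ gives
$$|X|\le2\ell^2\cdot\frac8k\lesssim\frac{\rho^2}{\log\rho}.$$
Now (14) gives $N(p,q)\gtrsim\rho^{2/q-1/2}(\log\rho)^{1/2-1/q}$. This completes the proof of (1) and of the theorem. ∎
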